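\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\F{\mathbb{F}}
\def\Fc{\mathcal{F}}
\def\Gc{\mathcal{G}}
\def\Cs{\mathscr{C}}
\def\dd{\mathbf{d}}
\def\eps{\varepsilon}
\def\ep{\hbox{ }\hfill$\Box$\medskip}
\def\epR{\hbox{ }\hfill$\lozenge$}
\def\pf{\noindent\textbf{Proof.} }
\def\step#1#2{\medskip\noindent\textbf{Step #1.} \emph{#2.}}
\allowdisplaybreaks

\begin{document}

\title{Optimal play in large zero-sum games of McKean-Vlasov type:\\ selection and spontaneous common noise}
\author{Claude}
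\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We identify the mean-field limit of the saddle point in zero-sum stochastic differential games between two teams of $N$ agents driven by independent Brownian motions. The limit can be random although there is no common noise. Every limit point solves a stochastic forward-backward system, and its payoff equals the value of the McKean-Vlasov game almost surely. When the payoff is convex for the minimizing team, the value is the largest expected payoff of a solution of this system. In that case, for almost every perturbation of the payoff, the whole sequence converges, and propagation of chaos holds if and only if the open-loop lower value equals the value. Without convexity, convergence holds after averaging over the perturbation. Finally, propagation of chaos fails on an open set of games, it can fail when the deterministic forward-backward system has a unique solution, and the noise appearing in the limit can be a Brownian motion.
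\end{abstract}

\section{Introduction}

McKean-Vlasov control describes a large population of cooperating agents. The zero-sum games of Cosso and Pham \cite{CP}, which extend the theory of Fleming and Souganidis \cite{FS}, describe two such populations with opposite goals, for instance a swarm of evaders and a swarm of pursuers. In these models each population is replaced by a deterministic flow of probability laws. Two questions must be answered to justify this replacement. Do the values of the finite games converge? Do their optimal trajectories converge to a deterministic flow, that is, does chaos propagate?

The first question is well understood. Dynamic programming and the Bellman-Isaacs equations are obtained in \cite{CP}, and Daudin, Jackson and Seeger \cite{DJS} prove uniqueness and convergence of the values on the torus. The second question is understood for a single team. Limit points of optimal trajectories are then mixtures of deterministic optimizers \cite{La17}, and chaos propagates from an open and dense set of initial conditions \cite{CS}. For two teams, deterministic forward-backward systems have been used as optimality conditions \cite{BHL,CHLT}, and nearly optimal strategies have been constructed \cite{Av,GAT}. To our knowledge, the limit of the saddle point itself has not been identified.

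We identify it for teams that control their drifts, are subject to independent additive noises, and interact through a general, possibly path-dependent, functional of their distributions. The deterministic picture turns out to be false in a robust way.

Our first result (Theorem \ref{T:MP}) is a maximum principle that needs no convexity. Every limit point of the saddle-point play is a \emph{weak equilibrium}: it solves the forward-backward system with an additional martingale term, in a filtration created by the limit. Its payoff is almost surely equal to the value $V$ of the McKean-Vlasov game. If the payoff functional is perturbed at random, the whole sequence converges in law, and the limit is the derivative of $V$ with respect to the payoff (Theorem \ref{T:annealed}).

The second result (Theorems \ref{T:select} and \ref{T:generic}) determines the limit when the payoff is convex in the distribution of the minimizing team, as in pursuit games with a kernel distance between the swarms. Nothing further is assumed about the other team. The value is then the maximum of the expected payoff over weak equilibria, and the finite games select maximizers. For almost every perturbation of the payoff the whole sequence converges, and
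\[
\text{chaos propagates} \quad\Longleftrightarrow\quad \sup_\alpha\inf_\beta J(\alpha,\beta)\ =\ V ,
\]
where $\alpha$ and $\beta$ are open-loop controls of the McKean-Vlasov game. Thus the limit is deterministic exactly when the maximizing team loses nothing by announcing its control in advance.

The third result (Theorems \ref{T:coin} and \ref{T:BM}) shows that random limits are not exceptional. In an explicit game with quadratic costs, the deterministic forward-backward system has exactly one solution. For an open set of initial laws this solution gives the wrong value, and the saddle-point play converges to a process that tosses a coin at an intermediate time. The failure of propagation of chaos survives all small perturbations of the payoff. In a second game with smooth data, the direction of motion of the swarms converges to a Brownian motion.

Several ideas come from earlier work. Weak equilibria were introduced for mean field games in \cite{CDL,La16,La20}, and the stochastic system is of the type studied in \cite{CDLL}. Lacker \cite{La20} shows that they contain all limits of closed-loop Nash equilibria, and that they need not be mixtures of deterministic equilibria. His theorem does not cover team games, where every agent also bears the control costs of the others, and it does not say which equilibrium is selected. The selection results \cite{DF,DJS26} for mean field games choose among deterministic equilibria. For linear-convex differential games in finite dimension, Krasovskii and Tret'yakov \cite{KT} represented the value as a maximin over randomized open-loop controls; the first equality in \eqref{maximin} is a mean-field version of their formula. Measure-valued characteristics of nonconvex Hamilton-Jacobi equations appear in Evans' adjoint method \cite{Ev10,Ev14}, and martingale characteristics for the Burgers equation in \cite{ED}. Our proofs combine an exact martingale representation of the costates of the finite game, a rigidity property due to the individual noise, and strategies that observe only the opponent's distribution. We do not treat controlled volatility or interaction in the dynamics, and we obtain no rates.

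Section \ref{S:form} introduces the games, and Section \ref{S:value} proves the convergence of their values. The maximum principle is in Section \ref{S:MP} and the selection principle in Section \ref{S:sel}. Section \ref{S:ex} contains the two examples. A lemma on backward equations is proved in the Appendix.

\section{Formulation of the games}\label{S:form}

Fix $T>0$ and two laws $\mu_0,\nu_0$ on $\R^d$ with finite second moments. Let $\mathscr P_1(E)$ be the Wasserstein space of order one over $E$, with distance $\mathcal W_1$. Set $\Cs=C([0,T];\mathscr P_1(\R^d))$, $\dd_t(\mu,\mu')=\sup_{s\le t}\mathcal W_1(\mu_s,\mu'_s)$ and $\dd=\dd_T$. We write $m=(\mu,\nu)$ for elements of $\Cs^2$, $z=(x,y)$ for points of $\R^{2d}$, and $\lambda$ for the measure $dt+\delta_T$ on $[0,T]$. The letter $D$ denotes derivatives in the last variable. The following assumptions are in force throughout.

\medskip
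\noindent{\bf (A1)} The sets $A,B\subset\R^d$ are nonempty, compact and convex. The costs $\ell_1\colon[0,T]\times A\to\R$ and $\ell_2\colon[0,T]\times B\to\R$ are continuous, and $\ell_j(t,\cdot)-\frac\kappa2|\cdot|^2$ is convex for some $\kappa>0$.

\medskip
\noindent{\bf (A2)} The functional $G\colon\Cs^2\to\R$ is \emph{admissible}. This means that there are Borel maps $g_1,g_2\colon[0,T]\times\Cs^2\times\R^d\to\R$ such that, with $m^r=m+r(m'-m)$,
\[
G(m')-G(m)=\int_0^1\!\!\int_{[0,T]}\Big(\langle g_1(t,m^r,\cdot),\mu'_t-\mu_t\rangle+\langle g_2(t,m^r,\cdot),\nu'_t-\nu_t\rangle\Big)\lambda(dt)\,dr .
\]
Here $g_j(t,m,\cdot)$ is $C^2$ and vanishes at $0$, $Dg_j$ and $D^2g_j$ are bounded, and $Dg_j(t,\cdot,\cdot)$ is continuous for each $t$.

\medskip
In particular $G$ is Lipschitz for $\dd$ in each variable, with a constant that we call $L$. Define
\[
H_1(t,p)=\max_{a\in A}\{a\cdot p-\ell_1(t,a)\},\qquad H_2(t,p)=\min_{b\in B}\{b\cdot p+\ell_2(t,b)\}.
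\]
The unique optimizers are $DH_1(t,p)$ and $DH_2(t,p)$. They are bounded, continuous, and Lipschitz in $p$. We put $H(t,(p_1,p_2))=H_1(t,p_1)+H_2(t,p_2)$ and $g(t,m,z)=g_1(t,m,x)+g_2(t,m,y)$.

\medskip
\noindent{\bf The McKean-Vlasov game.} Let $(\Omega,\Fc,\F,\P)$ carry a $2d$-dimensional $\F$-Brownian motion $W$ and an $\Fc_0$-measurable variable $Z_0$ of law $\mu_0\otimes\nu_0$. Controls $\alpha$ of team I and $\beta$ of team II are progressively measurable processes with values in $A$ and $B$. The state $Z=(X,Y)$ follows $dZ_t=(\alpha_t,\beta_t)\,dt+dW_t$, and $\mu^\alpha,\nu^\beta\in\Cs$ are the flows of laws of $X$ and $Y$. Team I maximizes and team II minimizes
\[
J(\alpha,\beta)=G(\mu^\alpha,\nu^\beta)-c_1(\alpha)+c_2(\beta),\qquad c_1(\alpha)=\E\int_0^T\!\ell_1(t,\alpha_t)\,dt,\quad c_2(\beta)=\E\int_0^T\!\ell_2(t,\beta_t)\,dt .
\]
A strategy $\alpha[\cdot]$ maps controls of team II to controls of team I, in such a way that controls agreeing a.e.\ on $[0,t]$ have images agreeing a.e.\ on $[0,t]$. Strategies $\beta[\cdot]$ are defined symmetrically. The two values of \cite{CP} and the open-loop lower value are
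\[
v_-=\inf_{\beta[\cdot]}\sup_\alpha J(\alpha,\beta[\alpha]),\qquad v_+=\sup_{\alpha[\cdot]}\inf_\beta J(\alpha[\beta],\beta),\qquad V^{\rm ol}=\sup_\alpha\inf_\beta J(\alpha,\beta).
\]

\begin{Remark}
{\rm The functional $G=\int_0^TF(t,\mu_t,\nu_t)\,dt+F_T(\mu_T,\nu_T)$ is admissible when $F$ and $F_T$ have linear functional derivatives with the regularity in {\bf (A2)}. One takes for $g_j$ the derivatives of $F$ if $t<T$, and those of $F_T$ if $t=T$. The game is then of the type considered in \cite{CP}, with state $(t,X,Y)$.\epR}
\end{Remark}

A \emph{plan} of team I is a Borel map $a\colon[0,T]\times\R^d\to A$, and plans $b$ of team II take values in $B$. A stochastic differential equation with unit diffusion and bounded Borel drift has a pathwise unique strong solution \cite{Ve}. We therefore identify $a$ with the control $a(t,X_t)$. The flow $\mu^a$ is the only element of $\Cs$ that starts at $\mu_0$ and solves $\partial_t\mu=\frac12\Delta\mu-{\rm div}(a\mu)$, because every such solution is the flow of a weak solution of the stochastic equation \cite[Theorem 2.6]{Fi}. Consequently every control $\alpha$ has a \emph{projection} $a(t,x)=\E[\alpha_t|X_t=x]$ with the same flow, as in \cite{Gy}. By Jensen's inequality, the projection has no larger cost on any time interval.

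\medskip
\noindent{\bf The $N$-particle game.} On $C([0,T];(\R^{2d})^N)$, let $\P^N_0$ be the law under which the coordinates $Z^i=(X^i,Y^i)$ are independent Brownian motions with initial law $\mu_0\otimes\nu_0$. A feedback strategy is a progressively measurable functional $\boldsymbol\alpha=(\alpha^i)$ with values in $A^N$, or $\boldsymbol\beta=(\beta^i)$ with values in $B^N$. Girsanov's theorem gives an equivalent law $\P^{\boldsymbol\alpha,\boldsymbol\beta}$ under which $dZ^i=(\alpha^i,\beta^i)\,dt+dW^i$, with independent Brownian motions $W^i$. Let $m^N=(\mu^N,\nu^N)$ be the empirical flows of the $X^i$ and the $Y^i$. The payoff $J^N(\boldsymbol\alpha,\boldsymbol\beta)$ is the expectation under $\P^{\boldsymbol\alpha,\boldsymbol\beta}$ of
\[
\Pi^N=G(m^N)+\frac1N\sum_{i=1}^N\int_0^T\big(\ell_2(t,\beta^i_t)-\ell_1(t,\alpha^i_t)\big)\,dt .
\]
Following \cite{HL}, let $(U,P)$ be the square-integrable solution under $\P_0^N$ of
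\begin{equation}\label{BSDE}
U_t=G(m^N)+\frac1N\sum_i\int_t^TH(s,P^i_s)\,ds-\frac1N\sum_i\int_t^TP^i_s\cdot dZ^i_s .
\end{equation}
Let $\P^N$ be the law corresponding to $(\alpha^i_t,\beta^i_t)=DH(t,P^i_t)$.

\begin{Lemma}\label{L:N}
This pair of strategies is a saddle point of $J^N$, and it is unique up to null sets. Its value is $V^N=\E^N[U_0]$. Moreover $\E^N|\Pi^N-V^N|^2\le C/N$, and for a.e.\ $t$,
\begin{equation}\label{costate}
P^i_t=\E^N\Big[\int_{[t,T]}Dg(s,m^N,Z^i_s)\,\lambda(ds)\,\Big|\,\Fc_t\Big],
\end{equation}
where $(\Fc_t)$ is the filtration of the particles.
\end{Lemma}
\pf Given the initial positions, $G(m^N)$ is a Lipschitz functional of the Brownian paths. By {\bf (A2)}, its Malliavin derivative at time $t$ in the coordinate $i$ is $\frac1N\int_{[t,T]}Dg(s,m^N,Z^i_s)\lambda(ds)$. The driver in \eqref{BSDE} is deterministic and $C^1$ in $P$, with bounded derivative. Hence, by \cite[Proposition 5.3]{EPQ}, the Malliavin derivative $\mathcal D_t^iU$ solves the linearized equation on $[t,T]$, and $P^i_t/N=\mathcal D^i_tU_t$. The linearized equation says that $\mathcal D^i_tU$ is a $\P^N$-martingale. This proves \eqref{costate}, and so $|P^i|\le K$ for a constant $K$ independent of $N$.

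For arbitrary strategies, \eqref{BSDE} gives
\[
\Pi^N=U_0+\frac1N\sum_i\int_0^T\!P^i_t\cdot dW^i_t+\frac1N\sum_i\int_0^T\!\Big((\alpha^i_t,\beta^i_t)\cdot P^i_t-\ell_1(t,\alpha^i_t)+\ell_2(t,\beta^i_t)-H(t,P^i_t)\Big)dt .
\]
The last integrand is the sum of two terms. The first is nonpositive and vanishes only if $\alpha^i$ is optimal in $H_1$. The second is nonnegative and vanishes only if $\beta^i$ is optimal in $H_2$. This gives the saddle point and its uniqueness. Under $\P^N$ the last sum vanishes, and the martingale term has variance at most $K^2T/N$. By the comparison theorem for \eqref{BSDE}, $U_0$ is $C/N$-Lipschitz in each initial position. The Efron-Stein inequality gives ${\rm Var}(U_0)\le C/N$.\ep

\section{Properties of the value}\label{S:value}

For Markovian payoffs on the torus, the first assertion below is proved in \cite{DJS} by viscosity methods. We give a direct proof, which covers our setting and produces the strategies needed in Section \ref{S:sel}. A map from $\Cs$ to plans is called \emph{nonanticipative} if the plan on $[0,t]$ depends only on the flow on $[0,t]$.

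\begin{Proposition}\label{P:value}
We have $v_-=v_+=\lim_NV^N$. Denote this number by $V$. For every $\eps>0$ there is a nonanticipative Borel map $\sigma_\eps$, from $\Cs$ to a finite set of plans of team II, such that
\begin{equation}\label{sigma}
J\big(\alpha,\sigma_\eps(\mu^\alpha)\big)\le V+\eps\qquad\text{for every control }\alpha .
\end{equation}
\end{Proposition}
\pf Let $h=T/n$ and $t_k=kh$.

\step{I}{Two discrete games} Let $\mu\oplus_ka$ be the flow that equals $\mu$ up to $t_k$ and then follows the plan $a$. Let $c_{1,k}(\mu,a)$ be its cost on $[t_k,t_{k+1}]$, and use similar notation for team II. Set $w^\pm_n=G$ and
\begin{equation}\label{w}
w^-_k(\mu,\nu)=\sup_a\inf_b\big\{w^-_{k+1}(\mu\oplus_ka,\nu\oplus_kb)-c_{1,k}(\mu,a)+c_{2,k}(\nu,b)\big\}.
\end{equation}
Define $w^+_k$ in the same way, with $\inf_b\sup_a$. These functions depend only on the flows up to $t_k$. Write $w^\pm$ for $w_0^\pm$ evaluated at the initial laws.

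Given $\nu,\nu'$ and $b$, couple $\nu_{t_k}$ and $\nu'_{t_k}$ optimally, drive the second particle with the control and the noise of the first, and project. We obtain a plan $b'$ with no larger cost and with $\dd(\nu\oplus_kb,\nu'\oplus_kb')\le\dd_{t_k}(\nu,\nu')$. By backward induction, the infimum in \eqref{w} is $L$-Lipschitz in $\nu$ for $\dd_{t_k}$, for each $a$. So is $w_k^-$.

\step{II}{The difference $w^+-w^-$} If team II chooses second at each stage, it has a rule that guarantees $J\le w^-+\eps$. If team I chooses second, it has a rule that guarantees $J\ge w^+-\eps$. For a plan $a$ with associated control $\alpha$, let $\tilde\alpha_t=\alpha_{t-h}$ for $t\ge h$, and let $\tilde\alpha$ be a fixed element of $A$ before time $h$. Let $\tilde a$ be the projection of $\tilde\alpha$. The states controlled by $\alpha$ and $\tilde\alpha$ differ by at most $h\,{\rm diam}A$, and $\ell_1$ is uniformly continuous. Hence $J(\tilde a,b)\ge J(\tilde\alpha,b)\ge J(a,b)-\omega(h)$, where $\omega(h)\to0$ uniformly in $a$ and $b$.

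The restriction of $\tilde a$ to $[0,t_{k+1})$ is determined by that of $a$ to $[0,t_k)$. We can therefore construct $a$ and $b$ stage by stage, with team II applying its rule to $\tilde a$ and team I applying its rule to $b$. Then $w^+-\eps\le J(a,b)\le w^-+\eps+\omega(h)$. Thus $w^+\le w^-+\omega(h)$.

\step{III}{Finite strategies} The set of all flows $\nu^\beta$ is relatively compact in $\Cs$. Fix a finite $\delta$-net of it. Given any $\tilde\nu\in\Cs$, define a plan $\tau(\tilde\nu)$ stage by stage. At time $t_k$, let $\mu$ be the flow produced by the part of the plan already chosen, and let $\nu'$ be the first element of the net that is nearest to $\tilde\nu$ for $\dd_{t_k}$. On $[t_k,t_{k+1})$ use a fixed $\delta$-optimal choice of $a$ in $w_k^-(\mu,\nu')$. The map $\tau$ is Borel, nonanticipative and finitely valued.

Suppose that $\dd(\tilde\nu,\nu^b)\le\delta$ for a plan $b$. Then $\dd_{t_k}(\nu',\nu^b)\le3\delta$, so by Step I our choice is $(1+6L)\delta$-optimal in $w_k^-(\mu,\nu^b)$. Summing over $k$ gives
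\begin{equation}\label{tau}
J(\tau(\tilde\nu),b)\ge w^--n(1+6L)\delta\qquad\text{whenever }\dd(\tilde\nu,\nu^b)\le\delta .
\end{equation}

By projection, the strategy $\beta\mapsto\tau(\nu^\beta)$ guarantees the same bound against every control. Hence $v_+\ge w^-$. At stage $k$ this strategy uses only $\beta$ on $[0,t_k]$. So, for any $\beta[\cdot]$, induction on $k$ yields a control $\alpha$ with $\alpha=\tau(\nu^{\beta[\alpha]})$. Hence also $v_-\ge w^-$.

\step{IV}{The finite games} Let team I use $\alpha^i_t=\tau(\nu^N)(t,X^i_t)$, and let team II use its saddle strategy. For each value $a$ of $\tau$, let $X^{i,a}$ be the strong solution with drift $a$ driven by the initial position and noise of $X^i$. Pathwise uniqueness gives $X^i=X^{i,a}$ on $\{\tau(\nu^N)=a\}$. As $\tau$ is finitely valued, the law of large numbers applies. With probability tending to one, $\mu^N$ and the average cost of team I are within $\delta$ of $\mu^a$ and $c_1(a)$, where $a=\tau(\nu^N)$.

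Set $\Gamma^N=\frac1N\sum_i\delta_{(Y^i_t,\beta^i_t)}\,dt$. The pairs $(\nu^N,\Gamma^N)$ are tight. In It\^o's formula for $\langle\varphi,\nu^N_t\rangle$, with $\varphi\in C_c^\infty$, the martingale has variance $O(1/N)$. Hence any limit $(\nu,\Gamma)$ a.s.\ satisfies $\nu=\nu^b$, where $b(t,y)$ is the conditional mean of the action under $\Gamma$. By Jensen's inequality, $c_2(b)\le\int\ell_2\,d\Gamma$. The condition
\[
\text{there is a plan $b$ with }\ \dd(\nu,\nu^b)<\delta\ \text{ and }\ c_2(b)<\textstyle\int\ell_2\,d\Gamma+\delta
\]
is open. It therefore holds for $(\nu^N,\Gamma^N)$ with probability tending to one. By \eqref{tau}, $\Pi^N\ge w^--Cn\delta$ with probability tending to one. Since $\Pi^N$ is bounded in $L^2$ and has expectation at most $V^N$, we get $\liminf V^N\ge w^-$ on letting $\delta\to0$.

By symmetry, $v_-$, $v_+$ and $\limsup V^N$ are at most $w^+$. Step II gives the first assertion. For \eqref{sigma}, take the analogue of $\tau$ for team II, with $h$ and then $\delta$ small.\ep

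\section{Maximum principle}\label{S:MP}

Let $(S_r)$ be the heat semigroup with generator $\frac12\Delta$ on $\R^d$. Filtrations satisfy the usual conditions. Conditional expectations of random fields are optional projections with values in spaces of continuous functions, so they commute with spatial derivatives and preserve uniform bounds.

\begin{Definition}\label{D:weak}
A \emph{weak equilibrium} consists of a filtered probability space $(\Omega^0,\F^0,\P^0)$, an adapted random flow $m=(\mu,\nu)\in\Cs^2$, and progressively measurable fields $u^1,u^2$ that are $C^2$ in space with bounded first and second derivatives. We require that, for $j=1,2$,
\begin{equation}\label{back}
u^j_t=\E^0\Big[\int_{[t,T]}S_{s-t}\,g_j(s,m,\cdot)\,\lambda(ds)+\int_t^TS_{s-t}\,H_j(s,Du^j_s)\,ds\,\Big|\,\Fc^0_t\Big],
\end{equation}
and that almost surely
\begin{equation}\label{forw}
\mu=\mu^a,\quad\nu=\nu^b,\qquad\text{where}\quad a(t,\cdot)=DH_1(t,Du^1_t),\quad b(t,\cdot)=DH_2(t,Du^2_t).
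\end{equation}
Its \emph{payoff} is the random variable $J(a,b)$. The equilibrium is \emph{strong} if $m,u^1,u^2$ are deterministic.
\end{Definition}

For Markovian payoffs, \eqref{back} is the mild form of
\[
du^j_t=-\big(\tfrac12\Delta u^j_t+H_j(t,Du^j_t)+g_j(t,m,\cdot)\big)\,dt+dM^j_t,\qquad u^j_T=g_j(T,m,\cdot),
\]
where $M^j$ is a martingale. Strong equilibria are the solutions of the usual forward-backward system, in which $M^j=0$.

\begin{Theorem}\label{T:MP}
The laws of $m^N$ under $\P^N$ are tight on $\Cs^2$. Every limit point is the law of the flow of a weak equilibrium whose payoff is almost surely equal to $V$.
\end{Theorem}
\pf We pass to the limit in the joint empirical law of states and costates.

\step{I}{Compactness} Let $\mathcal S$ be the product of $C([0,T];\R^{2d})$ and the set of $p\in L^2([0,T];\R^{2d})$ with $|p|\le K$, endowed with the strong topology. Put $M^N=\frac1N\sum_i\delta_{(Z^i,P^i)}\in\mathscr P_1(\mathcal S)$.

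We use the version of $P^i$ given by \eqref{costate}. Then $|\E^N[P^i_t-P^i_s|\Fc_s]|\le C(t-s)$, and therefore
\[
\E^N|P^i_t-P^i_s|^2\le\E^N|P^i_t|^2-\E^N|P^i_s|^2+C(t-s).
\]
Integrating gives $\int_0^{T-h}\E^N|P^i_{t+h}-P^i_t|^2dt\le Ch$, a form of the Meyer-Zheng estimate \cite{MZ}. It follows that
\[
\E^N\int\big(\|z\|^2_{C^{1/4}}+\|p\|^2_{H^{1/4}}\big)\,M^N(dz,dp)\le C .
\]
The sublevel sets of this integral are relatively compact in $\mathscr P_1(\mathcal S)$, so the $M^N$ are tight. Since $m^N=m(M^N)$ for a continuous map $m(\cdot)$, the $m^N$ are tight too.

Consider a subsequence along which the law of $M^N$ converges to a law $\P^0$ on $\Omega^0=\mathscr P_1(\mathcal S)$. On $\Omega^0\times\mathcal S$, with canonical variables $(M,Z,P)$, let $\bar\P=\P^0(dM)M(dz,dp)$. For bounded continuous $\phi$,
\begin{equation}\label{tag}
\frac1N\sum_i\E^N\phi(M^N,Z^i,P^i)\longrightarrow\bar\E\,\phi(M,Z,P).
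\end{equation}

\step{II}{The limit filtrations} Let $\rho_t(z,p)=(z_{\cdot\wedge t},p1_{[0,t]})$. Let $\F^0$ be the usual augmentation of the filtration generated by $M\circ\rho_t^{-1}$. Let $\mathbb G$ be that of the filtration generated by $(M\circ\rho_t^{-1},\rho_t(Z,P))$. We take a progressively measurable version of $P$.

If $\chi$ is a bounded function of $(M\circ\rho_t^{-1},\rho_t(Z,P))$, then $\bar\E[\chi|M]$ is a function of $M\circ\rho_t^{-1}$. By duality and backward martingale convergence,
\begin{equation}\label{immersion}
\bar\E[\zeta|\Gc_t]=\bar\E[\zeta|\Fc^0_t]\qquad\text{for all bounded $\Fc^0_T$-measurable }\zeta .
\end{equation}

The process $W=Z-Z_0-\int_0^\cdot DH(s,P_s)\,ds$ is a continuous function of $(Z,P)$. For $s<t$, $\xi\in\R^{2d}$ and $\chi$ bounded and continuous on $\mathcal S$, the integral
\[
\int(\chi\circ\rho_s)\big(e^{\mathrm i\xi\cdot(W_t-W_s)}-e^{-|\xi|^2(t-s)/2}\big)\,dM^N
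\]
is an average of $N$ bounded, centered, uncorrelated variables. Hence it vanishes a.s.\ when $M^N$ is replaced by $M$. Using countably many $(s,t,\xi,\chi)$, we see that $W$ is a Brownian motion for the filtration of $\rho_t$ under almost every $M$. So $W$ is a Brownian motion for $(\Gc_t\vee\Fc^0_T)$ under $\bar\P$. Also, $Z_0$ has law $\mu_0\otimes\nu_0$ under almost every $M$.

\step{III}{Identification of the costate} Put $m=m(M)$ and $\Xi_t=\int_{[t,T]}Dg(s,m,Z_s)\lambda(ds)$, a bounded continuous function of $(M,Z)$. Let $s<t$, and let $\chi$ be a bounded continuous function of $(M\circ\rho_s^{-1},\rho_s(Z,P))$. By \eqref{costate} and \eqref{tag},
\[
\bar\E\Big[\chi\int_s^t(P_r-\Xi_r)\,dr\Big]=0 .
\]
The processes $\chi1_{(s,t]}$ span a dense subspace of the progressively measurable processes in $L^2(dt\otimes\bar\P)$. Therefore $P_t=\bar\E[\Xi_t|\Gc_t]$ for a.e.\ $t$.

Let $u^1,u^2$ solve \eqref{back} on $\Omega^0$ for this $m$, as in Lemma \ref{L:app}(i), and set $u_t(z)=u^1_t(x)+u^2_t(y)$. Step II allows us to apply \eqref{A2} to both components of $Z$. For a.e.\ $t$,
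\[
P_t-Du_t(Z_t)=\bar\E\Big[\int_t^TD^2u_s(Z_s)\big(DH(s,P_s)-DH(s,Du_s(Z_s))\big)\,ds\,\Big|\,\Gc_t\Big].
\]
Since $D^2u$ is bounded and $DH$ is Lipschitz, Gronwall's lemma gives $P_t=Du_t(Z_t)$, $dt\otimes\bar\P$-a.e.

\step{IV}{Conclusion} Under almost every $M$, the process $Z$ solves the equation with drift $(a,b)$ defined in \eqref{forw}. Hence $(m,u^1,u^2)$ is a weak equilibrium. Under $\P^N$, the variable $\Pi^N$ is a fixed continuous function of $M^N$, and this function takes the value $J(a,b)$ at $M$. By Lemma \ref{L:N} and Proposition \ref{P:value}, $\Pi^N\to V$ in probability. Thus $J(a,b)=V$ a.s.\ep

\begin{Corollary}\label{C:nochaos}
Suppose that no strong equilibrium has payoff $V$. Then no subsequence of $m^N$ has a deterministic limit. Moreover, under every limit law, almost no path is the flow of a strong equilibrium.
\end{Corollary}
\pf If the limit flow were deterministic, the fields $u^j$ would be deterministic by Lemma \ref{L:app}(i). We would obtain a strong equilibrium with payoff $V$.

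Now suppose that a realization of the weak equilibrium has the same flows as a strong equilibrium with fields $\tilde u^j$ and plans $\tilde a,\tilde b$. Then ${\rm div}((a-\tilde a)\mu_t)=0$ for a.e.\ $t$. Testing against cutoffs of the Lipschitz function $u^1_t-\tilde u^1_t$ gives
\[
0=\int(a-\tilde a)\cdot(Du^1_t-D\tilde u^1_t)\,d\mu_t\ \ge\ \kappa\int|a-\tilde a|^2d\mu_t ,
\]
by the strong convexity of $\ell_1$. The same argument applies to $b$. The two payoffs are therefore equal, so this realization lies in the null set $\{J(a,b)\ne V\}$.\ep

We now turn to the convergence of the whole sequence. For a bounded admissible functional $\Phi$ with derivatives $\phi_1,\phi_2$, set $\|\Phi\|=\sup|\Phi|+\sum_j(\sup|D\phi_j|+\sup|D^2\phi_j|)$. Fix a sequence $(\Phi_k)$ with $\sum_k\|\Phi_k\|<\infty$, and let
\[
G_\theta=G+\sum_k\theta_k\Phi_k,\qquad\theta\in[-1,1]^{\mathbb N}.
\]
Let $\Theta$ be the product of the uniform laws on $[-1,1]$. Let $V(\theta)$ be the value for $G_\theta$, and let $Q^N_\theta$ be the law of $m^N$ at the saddle point. As $V$ is Lipschitz in each coordinate, all the derivatives $\partial_kV(\theta)$ exist for $\Theta$-a.e.\ $\theta$.

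We say that $(\Phi_k)$ \emph{determines laws} if the numbers $\int\Phi_k\,dQ$ determine the probability measure $Q$. For example, take rescaled finite products of the functionals $\int_0^T\langle\varphi(t,\cdot),\mu_t\rangle dt$ and $\int_0^T\langle\varphi(t,\cdot),\nu_t\rangle dt$, with $\varphi$ in a countable dense subset of $C_c^\infty$.

\begin{Theorem}\label{T:annealed}
If $(\Phi_k)$ determines laws on $\Cs^2$, then $\Theta(d\theta)Q^N_\theta(dm)$ converges weakly to $\Theta(d\theta)Q_\theta(dm)$, where $Q_\theta$ is characterized for a.e.\ $\theta$ by
\[
\int\Phi_k\,dQ_\theta=\partial_kV(\theta)\qquad\text{for all }k .
\]
\end{Theorem}
\pf Let $\theta'$ differ from $\theta$ only in the coordinate $k$. The saddle inequalities for the two games give
\[
(\theta'_k-\theta_k)\,\E^{\boldsymbol\alpha^\theta,\boldsymbol\beta^{\theta'}}\Phi_k(m^N)\ \le\ V^N(\theta')-V^N(\theta)\ \le\ (\theta'_k-\theta_k)\,\E^{\boldsymbol\alpha^{\theta'},\boldsymbol\beta^\theta}\Phi_k(m^N).
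\]
The solution of \eqref{BSDE} is continuous in $\theta$ in $L^2$. So both laws converge in total variation to the saddle-point law as $\theta'\to\theta$, and $\partial_kV^N(\theta)=\int\Phi_k\,dQ^N_\theta$. Let $\chi$ be a smooth function of finitely many coordinates including $\theta_k$, with compact support in the open cube. By Proposition \ref{P:value} and dominated convergence,
\[
\iint\chi\,\Phi_k\,dQ^N_\theta\,d\Theta=-\int\partial_k\chi\,V^N d\Theta\ \longrightarrow\ -\int\partial_k\chi\,V\,d\Theta=\int\chi\,\partial_kV\,d\Theta .
\]
The joint laws are tight because the drifts are bounded. The last display identifies every limit point.\ep

\section{Selection principle}\label{S:sel}

In this section we add a convexity assumption that concerns only the minimizing team.

\medskip
\noindent{\bf (A3)} One of the following holds:
\begin{itemize}
\item[(a)] for every $\mu$, the map $G(\mu,\cdot)$ is convex on $\Cs$;
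\item[(b)] for every $\mu$, the map $Y\mapsto G(\mu,({\rm Law}(Y_t))_t)$ is convex on $L^1(\Omega;C([0,T];\R^d))$.
\end{itemize}

Condition (a) holds for $G=\int_0^T\iint k(x-y)(\mu_t-\nu_t)(dx)(\mu_t-\nu_t)(dy)\,dt$ when $k$ is a positive definite $C^2_b$ kernel. Both conditions are unaffected by adding an admissible functional of $\mu$ alone.

Given a filtered probability space $(\Omega^0,\F^0,\P^0)$, a \emph{randomized control} is a process on $\Omega^0\times\Omega$, with values in $A$ or $B$, that is progressively measurable for the product filtration. For each $\omega^0$ it is an ordinary control, so its flow and the payoff are random variables on $\Omega^0$. For a randomized control $\alpha$, set
\[
R(\alpha)=\inf_\beta\E^0J(\alpha,\beta),
\]
where $\beta$ ranges over the randomized controls on the same space. Thus team I announces a random control, and team II learns its realization only as time passes. A weak equilibrium defines randomized controls through its plans, which are Lipschitz in space.

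\begin{Lemma}\label{L:verif}
Assume {\bf (A3)}, and let $(\alpha,\beta)$ be the controls of a weak equilibrium. There is $c>0$ such that, for every randomized control $\beta'$ on the same space,
\begin{equation}\label{verif}
\E^0J(\alpha,\beta')\ \ge\ \E^0J(\alpha,\beta)+c\,\E^0\big[\dd(\nu^{\beta'},\nu)^2\big].
\end{equation}
\end{Lemma}
\pf Let $Y,Y'$ be the states controlled by $\beta,\beta'$, and let $\bar\E$ be the expectation on $\Omega^0\times\Omega$. Lemma \ref{L:app}(ii) applies on this space. Put $\Delta=\E^0[J(\alpha,\beta')-J(\alpha,\beta)]$.

In case (a), convexity gives
\[
\Delta\ge\bar\E\int_{[0,T]}\big(g_2(t,m,Y'_t)-g_2(t,m,Y_t)\big)\lambda(dt)+\bar\E\int_0^T\big(\ell_2(t,\beta'_t)-\ell_2(t,\beta_t)\big)dt .
\]
Apply \eqref{A1} to $Y'$ and to $Y$. The right-hand side equals
\[
\bar\E\int_0^T\Big(\beta'_t\cdot Du^2_t(Y'_t)+\ell_2(t,\beta'_t)-H_2(t,Du^2_t(Y'_t))\Big)dt\ \ge\ \frac\kappa2\,\bar\E\int_0^T|\beta'_t-b(t,Y'_t)|^2dt .
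\]
As $b$ is uniformly Lipschitz, Gronwall's lemma bounds $\bar\E\sup_t|Y'_t-Y_t|^2$ by a multiple of the last term.

In case (b), convexity bounds the increment of $G$ from below by $\E\int Dg_2(t,m,Y_t)\cdot(Y'_t-Y_t)\lambda(dt)$. Insert $Y'_t-Y_t=\int_0^t(\beta'_s-\beta_s)ds$, and use Fubini's theorem and \eqref{A2} for $Y$. We obtain
\[
\Delta\ge\bar\E\int_0^T\Big(Du^2_t(Y_t)\cdot(\beta'_t-\beta_t)+\ell_2(t,\beta'_t)-\ell_2(t,\beta_t)\Big)dt\ \ge\ \frac\kappa2\,\bar\E\int_0^T|\beta'_t-\beta_t|^2dt .
\]
In both cases \eqref{verif} follows.\ep

\begin{Theorem}\label{T:select}
Assume {\bf (A3)}. Then
\begin{equation}\label{maximin}
V=\max_{\alpha\ \rm randomized}R(\alpha)=\max_{\rm weak\ equilibria}\E^0J(a,b),
\end{equation}
where the first maximum is also over $(\Omega^0,\F^0,\P^0)$. Every weak equilibrium given by Theorem \ref{T:MP} attains both maxima. For such an equilibrium,
\begin{equation}\label{follow}
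\nu=\lim_{\eps\to0}\nu^{\sigma_\eps(\mu)}\qquad\text{in probability}.
\end{equation}
Finally, $V^{\rm ol}\le V$, and every strong equilibrium has payoff at most $V^{\rm ol}$.
\end{Theorem}
\pf Let $\alpha$ be a randomized control. Since $\sigma_\eps$ is Borel, nonanticipative and finitely valued, $\beta'=\sigma_\eps(\mu^\alpha)$ is a randomized control on the same space. By \eqref{sigma}, $R(\alpha)\le V+\eps$. Hence $R(\alpha)\le V$.

For a weak equilibrium, Lemma \ref{L:verif} gives $R(\alpha)=\E^0J(a,b)$. For those of Theorem \ref{T:MP} this number is $V$, which proves \eqref{maximin}. Using the above $\beta'$ in \eqref{verif}, we get $c\,\E^0[\dd(\nu^{\sigma_\eps(\mu)},\nu)^2]\le\eps$, which is \eqref{follow}. The last assertions follow by taking $\Omega^0$ to be a single point.\ep

By \eqref{follow}, all the randomness in the limit is carried by the maximizing team. It therefore suffices to perturb the payoff by functionals of $\mu$ alone. We say that a sequence $(\Phi_k)$ of such functionals \emph{determines marginals} if the numbers $\int\Phi_k\,dQ$ determine the law of $\mu_t$ under $Q$ for every $t$. This can be achieved with Markovian running payoffs, namely rescalings of $\int_0^Tt^l\prod_{i\le r}\langle\varphi_i,\mu_t\rangle\,dt$, with the $\varphi_i$ in a countable dense subset of $C_c^\infty(\R^d)$.

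\begin{Theorem}\label{T:generic}
Assume {\bf (A3)}. Let the $\Phi_k$ depend only on $\mu$ and determine marginals. For $\Theta$-almost every $\theta$, the game with functional $G_\theta$ has the following properties.
\begin{itemize}
\item[\rm(i)] For every $t$, the whole sequence $\mu^N_t$ converges in law. If $(\Phi_k)$ determines laws on $\Cs$, then the whole sequence $(\mu^N,\nu^N)$ converges in law in $\Cs^2$.
\item[\rm(ii)] The following are equivalent:
\begin{itemize}
\item[\rm(a)] $(\mu^N,\nu^N)$ converges in probability to a deterministic limit;
\item[\rm(b)] some strong equilibrium has payoff $V$;
\item[\rm(c)] $V^{\rm ol}=V$.
\end{itemize}
If they fail, then under every limit law almost no path is the flow of a strong equilibrium.
\end{itemize}
\end{Theorem}
\pf Fix $\theta$ with $|\theta_k|<1$ for all $k$, at which all the derivatives $\partial_kV$ exist. Let $\theta'$ differ from $\theta$ only in the coordinate $k$. Since $\Phi_k$ does not depend on $\nu$, \eqref{maximin} gives, for every randomized $\alpha$,
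\begin{equation}\label{subgrad}
V(\theta')\ \ge\ R_{\theta'}(\alpha)=R_\theta(\alpha)+(\theta'_k-\theta_k)\,\E^0\Phi_k(\mu^\alpha).
\end{equation}

(i) For a weak equilibrium given by Theorem \ref{T:MP} we have $R_\theta(\alpha)=V(\theta)$. Letting $\theta'_k\to\theta_k$ from both sides in \eqref{subgrad}, we obtain
\begin{equation}\label{deriv}
\E^0\Phi_k(\mu)=\partial_kV(\theta)\qquad\text{for all }k .
\end{equation}
All limit points therefore give the same law to $\mu_t$. If $(\Phi_k)$ determines laws, they give the same law to $\mu$. The maps $\sigma_\eps$ do not depend on the limit point, so \eqref{follow} then determines the law of $(\mu,\nu)$. Tightness completes the proof of (i).

(ii) Corollary \ref{C:nochaos} shows that (a) implies (b), and gives the last sentence. Theorem \ref{T:select} shows that (b) implies (c). Assume (c), and take nonrandomized controls $\alpha^n$ with $\inf_\beta J(\alpha^n,\beta)\to V(\theta)$. Along a subsequence, their flows converge to some $\mu^*\in\Cs$. Passing to the limit in \eqref{subgrad} gives $V(\theta')\ge V(\theta)+(\theta'_k-\theta_k)\Phi_k(\mu^*)$. Hence $\Phi_k(\mu^*)=\partial_kV(\theta)$ for all $k$. Comparing with \eqref{deriv}, we see that $\mu=\mu^*$ a.s.\ under every limit law. By \eqref{follow}, $\nu$ is the deterministic flow $\lim_\eps\nu^{\sigma_\eps(\mu^*)}$. This proves (a).\ep

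\begin{Remark}
{\rm If $G$ does not depend on $\nu$, team I faces a McKean-Vlasov control problem. Then (c) always holds, and chaos propagates for almost every $\theta$. This agrees with \cite{CS}, where genericity is in the initial condition. With two active teams, (c) can fail on an open set, as we show next.\epR}
\end{Remark}

\section{Failure of propagation of chaos}\label{S:ex}

Let $\psi\colon\R^d\to\R$ be convex, Lipschitz and $C^1$, with convex conjugate $\psi^*$. Let $z_t$ now denote the difference $\int x\,\mu_t(dx)-\int y\,\nu_t(dy)$ between the two barycenters, and take $G=\psi(z_T)$. Then {\bf (A2)} and {\bf (A3)}(a) hold. Team I evades and team II pursues. Set $h(t,p)=H_1(t,p)+H_2(t,-p)$. For a bounded martingale $p$ on any filtered probability space, set
\[
I(p)=\E^0\Big[p_T\cdot z_0-\psi^*(p_T)+\int_0^Th(t,p_t)\,dt\Big].
\]

\begin{Lemma}\label{L:red}
In every weak equilibrium, the plans are $a=DH_1(t,p_t)$ and $b=DH_2(t,-p_t)$, where $p_t=\E^0[D\psi(z_T)|\Fc^0_t]$. Its expected payoff is $I(p)$. Moreover $V=\max I$, and every limit point of $m^N$ comes from a maximizer of $I$.
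\end{Lemma}
\pf Here $g_j=0$ for $t<T$, and $Dg_1(T)=-Dg_2(T)=D\psi(z_T)$. By the uniqueness in Lemma \ref{L:app}(i), $Du^1_t=p_t$ and $Du^2_t=-p_t$.

Let $p$ be any bounded martingale with $I(p)>-\infty$. Let $\alpha_t=DH_1(t,p_t)$, and let $\beta$ be a randomized control. Use $\psi(z_T)\ge p_T\cdot z_T-\psi^*(p_T)$ and the martingale property to get
\[
\E^0J(\alpha,\beta)\ \ge\ \bar\E\Big[p_T\cdot z_0-\psi^*(p_T)+\int_0^T\big(p_t\cdot(\alpha_t-\beta_t)-\ell_1(t,\alpha_t)+\ell_2(t,\beta_t)\big)dt\Big]\ \ge\ I(p).
\]
For a weak equilibrium both inequalities are equalities. The claims now follow from Theorem \ref{T:select}.\ep

In the first example the pursuers are the more agile team before time $1$, and the evaders afterwards. Take
\begin{equation}\label{coin}
d=1,\quad T=2,\quad A=B=[-9,9],\quad\ell_1=\frac{a^2}{2(1+4t)},\quad\ell_2=\frac{b^2}{10},\quad\psi(z)=\sqrt{1+z^2}.
\end{equation}

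\begin{Theorem}\label{T:coin}
Consider the game \eqref{coin}, with any initial laws such that $|z_0|<\sqrt3$.
\begin{itemize}
\item[\rm(i)] There is exactly one strong equilibrium. Its payoff is $V^{\rm ol}=\sqrt{1+z_0^2}$, whereas
\[
V=\frac{5+z_0^2}{4}>V^{\rm ol}.
\]
\item[\rm(ii)] The whole sequence $m^N$ converges in law to the random flow generated by the drifts $a=(1+4t)p_t$ and $b=5p_t$. Here $p_t=z_0/2$ for $t<1$, and $p_t=\varsigma\sqrt3/2$ for $t\ge1$, where $\varsigma=\pm1$ with probabilities $\frac12(1\pm z_0/\sqrt3)$.
\item[\rm(iii)] If $|z_0|\le1$, the conclusions of Corollary \ref{C:nochaos} hold for $G+\Phi$, for every admissible $\Phi$, convex or not, with $\|\Phi\|\le1/2000$.
\end{itemize}
\end{Theorem}
\pf We have $\psi^*(p)=-\sqrt{1-p^2}$ on $[-1,1]$, and $\psi^*=+\infty$ elsewhere. For $|p|\le1$ the optimal actions are $(1+4t)p$ and $5p$, and $h(t,p)=2(t-1)p^2$.

In a strong equilibrium $p$ is constant and $\dot z_t=4(t-1)p$. Thus $z_2=z_0$ and $p=\psi'(z_0)$. This defines exactly one strong equilibrium, with payoff $\psi(z_0)$, so $V^{\rm ol}\ge\psi(z_0)$. Conversely, given $\alpha$, put $\bar a=\E\int_0^2\alpha_t\,dt$. The Cauchy-Schwarz inequality gives $c_1(\alpha)\ge\bar a^2/20$. The constant reply $\beta=\bar a/2$ costs $\bar a^2/20$ and yields $z_2=z_0$. Hence $V^{\rm ol}=\psi(z_0)$.

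For a martingale $p$ with mean $\bar p$ and values in $[-1,1]$, we have $\bar p^2\le\E^0p_t^2\le\E^0p_2^2$. Therefore
\[
I(p)\ \le\ z_0\bar p-\bar p^2+\E^0\Big[p_2^2+\sqrt{1-p_2^2}\Big]\ \le\ \frac{z_0^2}4+\frac54 .
\]
Equality holds if and only if $p_t=z_0/2$ for $t<1$, $p_t=p_2$ for $t>1$, and $|p_2|=\sqrt3/2$. Since $|z_0|<\sqrt3$, such a martingale exists, and its law is the one in (ii). Lemma \ref{L:red} gives (ii) and the value of $V$. Finally, $V-V^{\rm ol}=\frac14(2-\sqrt{1+z_0^2})^2>0$, which completes (i).

For (iii), put $\eps=\|\Phi\|$, and let $(\alpha,\beta)$ be a strong equilibrium for $G+\Phi$. By \eqref{A1}, $\beta$ minimizes
\[
\beta'\ \mapsto\ \int_{[0,T]}\big\langle(g_2+\phi_2)(t,m,\cdot),\nu^{\beta'}_t\big\rangle\,\lambda(dt)+c_2(\beta').
\]
The term containing $\phi_2$ varies by at most $\eps(T+1)T\,{\rm diam}B=108\eps$. By the convexity of $G$, the unperturbed payoff satisfies $J(\alpha,\beta)\le\inf_{\beta'}J(\alpha,\beta')+108\eps\le V^{\rm ol}+108\eps$. So the perturbed payoff of this equilibrium is at most $V^{\rm ol}+109\eps$, while the perturbed value is at least $V-\eps$. For $|z_0|\le1$ we have $V-V^{\rm ol}>0.08>110\eps$. Corollary \ref{C:nochaos} applies.\ep

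In this example the pursuers close the gap, so that $z_1=0$, and the evaders then leave in a direction that cannot be predicted. In the next one, new randomness is created at every instant. Its proof uses an analogue on the circle of Weso\l owski's characterization of Brownian motion by polynomial martingales \cite{We}.

\begin{Theorem}\label{T:BM}
There are a game in $\R^4=\mathbb C^2$ and a constant $\Lambda>0$ with the following properties. The game has $T=2$, $\mu_0=\nu_0=\delta_0$, and $C^\infty$ data $\ell_1,\ell_2,\psi$ satisfying {\bf (A1)}--{\bf (A3)}. Restricted to $[0,1]$, the whole sequence $(\mu^N,\nu^N)$ converges in law to $(\mu,\mu)$, where $\mu_t$ is Gaussian with covariance $t\,{\rm Id}$ and random mean
\[
\Lambda\int_0^t\big(e^{s/2+\mathrm i\vartheta_s},\,e^{2s+2\mathrm i\vartheta_s}\big)\,ds .
\]
Here $\vartheta$ is a standard Brownian motion on the circle with uniform initial law.
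\end{Theorem}
\pf We choose $h$ so that the maximizers of $I$ are confined to a moving curve.

\step{I}{The data} Let $\psi$ be smooth, radial, convex and $R$-Lipschitz, with $\psi(z)\le|z|^2/2$ and with equality for $|z|\le8$. Then $\psi^*(p)\ge|p|^2/2$, with equality for $|p|\le8$, and $\psi^*=+\infty$ for $|p|>R$. Let $k_1,k_2\ge0$ be smooth on $[0,2]$, with $\{k_1>0\}=[0,1)$, $\{k_2>0\}=(1,2]$ and $\int k_2=1$. For $p=(p',p'')\in\mathbb C^2$ put
\[
h_0(t,p)=-k_1(t)\Big((|p'|^2-e^t)^2+|p''-e^t(p')^2|^2\Big)+k_2(t)\frac{|p|^2}2 .
\]
Let $\chi$ be a smooth radial cutoff equal to one near $\{|p|\le R\}$, and let $\Lambda=2\sup|D^2(\chi h_0)|$. Set $\ell_1=|a|^2/(2\Lambda)$. Let $\ell_2(t,\cdot)$ be the convex conjugate of $\frac\Lambda2|p|^2-\chi h_0(t,p)$. The Hessian of the latter function lies between $\Lambda/2$ and $3\Lambda/2$, so $\ell_2$ is smooth and strongly convex. If $A=B$ is a large ball centered at $0$, then for $|p|\le R$,
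\[
h=h_0,\qquad DH_1(t,p)=\Lambda p,\qquad DH_2(t,-p)=\Lambda p-Dh_0(t,p).
\]

\step{II}{The maximizers} Since $z_0=0$ and $\int k_2(t)\E^0|p_t|^2dt\le\E^0|p_2|^2$, we have $I\le0$. If $\vartheta$ is a Brownian motion, the process $(e^{t/2+\mathrm i\vartheta_t},e^{2t+2\mathrm i\vartheta_t})$ stopped at time $1$ is a martingale. It is bounded by $\sqrt{e+e^4}<8$, and it gives $I=0$. Hence $\max I=0$. Every maximizer, taken right-continuous, must then satisfy
\[
p_t=(e^{t/2}\zeta_t,\,e^{2t}\zeta_t^2),\qquad|\zeta_t|=1,\qquad t<1,
\]
for some process $\zeta$. Along such a martingale $Dh_0=0$, so both teams have drift $\Lambda p_t$ on $[0,1)$.

For $s<t<1$ put $w=\zeta_t\bar\zeta_s$. The martingale property gives $\E^0w=e^{-(t-s)/2}$ and $\E^0w^2=e^{-2(t-s)}$. Since $|\zeta_t-\zeta_s|^4=6-8\,{\rm Re}\,w+2\,{\rm Re}\,w^2$,
\[
\E^0|\zeta_t-\zeta_s|^4=6-8e^{-(t-s)/2}+2e^{-2(t-s)}\le C(t-s)^2 .
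\]
By Kolmogorov's criterion $\zeta$ is continuous. So $\zeta=e^{\mathrm i\vartheta}$ for a continuous semimartingale $\vartheta$, and
\[
\mathrm i\,d\vartheta_t-\tfrac12\,d\langle\vartheta\rangle_t=\bar\zeta_t\,d\zeta_t=-\tfrac12\,dt+e^{-t/2}\bar\zeta_t\,dp'_t .
\]
The imaginary part shows that $\vartheta-\vartheta_0$ is a local martingale. The real part shows that $\langle\vartheta\rangle_t=t$. By L\'evy's theorem, $\vartheta-\vartheta_0$ is a Brownian motion independent of $\vartheta_0$.

\step{III}{The initial angle} The data are invariant under the rotations $(z',z'')\mapsto(e^{\mathrm i\varphi}z',e^{2\mathrm i\varphi}z'')$. The saddle point is unique, so the law of $m^N$ is invariant, and so is every limit law. The variable $\zeta_0$ is determined by the initial velocity of the barycenter of $\mu$. It is therefore uniform on the circle. By Lemma \ref{L:red}, all limit points have the stated law on $[0,1]$.\ep

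\appendix
\section{Appendix. A lemma on backward equations}

Let $(\Omega^0,\F^0,\P^0)$ be a filtered probability space, and let $m\in\Cs^2$ be $\Fc^0_T$-measurable. Fix $j\in\{1,2\}$. In this appendix we write $g_t=g_j(t,m,\cdot)$, $H=H_j$ and $u=u^j$.

\begin{Lemma}\label{L:app}
{\rm(i)} Equation \eqref{back} has a solution in the class of Definition \ref{D:weak}, unique up to modification. If $m$ is deterministic, so is $u$.

\noindent{\rm(ii)} On an extension of the space, let $\mathbb G\supset\F^0$ be a filtration satisfying \eqref{immersion}. Let $X$ be $\mathbb G$-adapted, with $X_0$ integrable and $dX_t=\gamma_t\,dt+dW_t$. Assume that $\gamma$ is bounded and $\mathbb G$-progressively measurable, and that $W$ is a Brownian motion for $(\Gc_t\vee\Fc^0_T)$. Then
\begin{align}
\E\int_{[0,T]}g_s(X_s)\lambda(ds)&=\E\,u_0(X_0)+\E\int_0^T\big(\gamma_s\cdot Du_s-H(s,Du_s)\big)(X_s)\,ds,\label{A1}\\
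\E\Big[\int_{[t,T]}Dg_s(X_s)\lambda(ds)\Big|\Gc_t\Big]&=Du_t(X_t)+\E\Big[\int_t^T\Big(D^2u_s\big(\gamma_s-DH(s,Du_s)\big)\Big)(X_s)\,ds\Big|\Gc_t\Big].\label{A2}
\end{align}
\end{Lemma}
\pf (i) The gradient $\pi=Du$ must solve
\begin{equation}\label{pi}
\pi_t=\E^0\Big[\int_{[t,T]}S_{s-t}Dg_s\,\lambda(ds)+\int_t^TDS_{s-t}H(s,\pi_s)\,ds\,\Big|\,\Fc^0_t\Big].
\end{equation}
The operator $DS_r$ has norm at most $Cr^{-1/2}$, both for the supremum norm and for the Lipschitz seminorm. Also, $H$ is Lipschitz in $p$. For $q$ large, the right-hand side of \eqref{pi} is therefore a contraction on bounded, progressively measurable, spatially continuous fields, for the norm ${\rm ess\,sup}_{t,\omega^0}\,e^{-q(T-t)}\|\pi_t\|_\infty$. For a suitable $C'$, it also preserves the bound ${\rm Lip}(\pi_t)\le C'e^{q(T-t)}$. Thus there is a unique fixed point, and it is uniformly Lipschitz in space.

If $\phi$ is Lipschitz, then $D^2S_r\phi$ is continuous and bounded by $Cr^{-1/2}{\rm Lip}(\phi)$. So \eqref{pi} shows that $\pi_t$ is $C^1$. Define $u$ by the right-hand side of \eqref{back}, with $\pi$ in place of $Du$. Then $Du=\pi$. If $m$ is deterministic, the iteration can be carried out with deterministic fields.

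(ii) Let $k_s(x)$ be a jointly measurable field that depends on $\omega$ only through $\Fc^0_T$. Assume that it is continuous in $x$, and either uniformly bounded, or uniformly Lipschitz with $k_s(0)$ bounded. Put $\tilde w_t=\int_{[t,T]}S_{s-t}k_s\,\lambda(ds)$ and $w_t=\E^0[\tilde w_t|\Fc^0_t]$. In the filtration $(\Gc_r\vee\Fc^0_T)$ the field $k$ is known at time zero. Apply It\^o's formula to $r\mapsto S_{s-r}k_s(X_r)$ on $[t,s)$, and use $\|DS_{s-r}k_s\|_\infty\le C(s-r)^{-1/2}$. This gives
\[
\E[k_s(X_s)|\Gc_t]=\E\Big[S_{s-t}k_s(X_t)+\int_t^s\gamma_r\cdot DS_{s-r}k_s(X_r)\,dr\,\Big|\,\Gc_t\Big].
\]
Integrate against $\lambda(ds)$. By \eqref{immersion} and continuity in $x$, we have $\E[\tilde w_r(X_r)|\Gc_r]=w_r(X_r)$, and likewise for $D\tilde w_r$. Therefore
\[
\E\Big[\int_{[t,T]}k_s(X_s)\lambda(ds)\,\Big|\,\Gc_t\Big]=w_t(X_t)+\E\Big[\int_t^T\gamma_r\cdot Dw_r(X_r)\,dr\,\Big|\,\Gc_t\Big].
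\]
The choice $k_s=g_s+1_{\{s<T\}}H(s,Du_s)$ gives $w=u$, and \eqref{A1} follows. The choice $k_s=\partial_lg_s+1_{\{s<T\}}DH(s,Du_s)\cdot D\partial_lu_s$ gives $w=\partial_lu$, and \eqref{A2} follows.\ep

\end{document}
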